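# Short proofs of the tight bounds for identity-blind stopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ezra, Feldman and Tang determined how much an online stopping rule loses when it sees values but not which distributions they came from. The optimal ratio is $1/2$ for expected value, even with randomization. It is $\Gamma\approx0.562$ for deterministic rules that try to select the maximum, provided the maximum has no large atoms. We give short, self-contained proofs of both theorems. The new steps are conditioning on two fair bits, relaxing the benchmark to a stopping problem with independent rewards, and applying the pigeonhole principle. Our argument also repairs the original proof that $\Gamma$ cannot be improved.

## 1. Introduction

An *instance* is a finite list of boxes with independent nonnegative values of known distributions. Let $M$ be the largest value. The boxes arrive in an adversarial order. An algorithm may accept one value, and only when that value arrives.

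A *blind* (identity-blind) algorithm knows the instance, but observes only the sequence of values. For a given order, ALG denotes its performance and OPT denotes that of the best online algorithm that knows the order. Performance is either the expected accepted value or the probability of *winning*, that is, of accepting a value equal to $M$. The *gap* of a blind algorithm is the infimum of ALG/OPT over instances and orders.

### Previous results

A single threshold obtains half of $\mathbb E M$ [5], and a single threshold wins with probability at least $1/e$ when the distributions are continuous [2]. Ezra, Feldman and Tang [3] introduced the gap and gave two main theorems.

1. For expected value, no blind algorithm has gap above $1/2$.
2. For winning probability, as the atoms of $M$ become small, a single threshold has gap approaching $\Gamma\approx0.562$, and no deterministic blind algorithm does better.

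Ezra and Kantor [4] later showed that $1/2$ can be beaten if each identity is revealed after the decision. We know of no proofs of the two theorems other than those in [3].

### Statements

Put $a=1-1/e$ and $h(r)=1/r-1+\ln r$. Note that $h\ge0$ on $(0,\infty)$. Define $c$, then $\lambda\in(0,1)$, then $\Gamma$, by

$$
c=\min_{0<r<a}\frac{h(r)}{a-r},\qquad \ln\frac1\lambda=c\Big(\lambda+\frac1e\Big),\qquad \Gamma=c\lambda. \tag{1}
$$

The minimum is attained at a point $r_*\approx0.477$, and $c\approx2.296$, $\lambda\approx0.245$, $\Gamma\approx0.562$. The appendix checks that $\lambda$ and $\Gamma$ are exactly the constants of [3].

**Theorem 1 (expected value).** *For every $n\ge1$ there is an instance with $2n+2$ boxes such that every blind algorithm, deterministic or randomized, has an order with*
$$\mathrm{ALG}\le1+6/\sqrt n\qquad\text{and}\qquad\mathrm{OPT}\ge2-1/n.$$
*Hence no blind algorithm has gap above $1/2$.*

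**Theorem 2 (winning probability).**

*(a) Suppose $z=\Pr[M<\tau]\le\lambda$. In every order, the rule that accepts the first value at least $\tau$ satisfies $\mathrm{ALG}\ge cz\cdot\mathrm{OPT}$. Consequently, on instances where every atom of $M$ has mass at most $\eta\ge0$, a deterministic single-threshold rule has gap at least $\Gamma-c\eta$.*

*(b) For every integer $m\ge1$ there is an instance in which every atom of $M$ has mass at most $1/m$, and every deterministic blind algorithm has an order with $\mathrm{ALG}\le(\Gamma+O(1/m))\,\mathrm{OPT}$.*

### What is new

Apart from the explicit error terms, the statements are those of [3]. So are the hard instances, up to parameters. The contribution is the proofs, which use no outside result beyond elementary probability and calculus. Numbering below refers to the arXiv version of [3].

- **Theorem 1.** Claims 3.2–3.6 of [3] determine the structure of an optimal blind algorithm and then evaluate it. They use a sufficient statistic, a monotonicity calculation and an exchange argument. We replace all five claims by one conditioning step that applies to every algorithm.
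- **Theorem 2(a).** The proof in [3] uses a family of auxiliary games, an extremal game in that family, a multivariate inequality and a two-case ratio optimization. We use one relaxation with independent rewards, a term-by-term comparison, and the endpoint values of an affine function. Atoms need no separate treatment.
- **Theorem 2(b).** We replace the two-stage adaptive bisection of [3] by one application of the pigeonhole principle. This also removes the need for a case analysis that is omitted there.

The last item includes a correction. The proofs of Theorems 4.3 and 4.4 in [3] assert that $y\ln(1/y)/(y+1/e)$ increases on $[0,\lambda]$. It does not: its value at $y=0.21$ is about $0.567$, which exceeds its value $\Gamma$ at $\lambda$. We use the same two kinds of order as [3], but in the opposite regimes.

## 2. Proof of Theorem 1

The instance consists of:

- $n$ *dummies*, of value $0$;
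- $n$ *coins*, each a fair bit;
- a *jackpot*, whose value $J$ is $n$ with probability $1/n$ and $0$ otherwise;
- a *sure box*, of value $1$.

Choose the order at random. Each of the first $n$ positions independently receives a dummy with probability $1/3$, and a coin otherwise. If $D$ dummies are used, then $D$ coins remain, and these come next. The jackpot follows at time $T=n+D+1$ and the sure box at time $T+1$. The remaining dummies come last.

An algorithm that knows the order can take the jackpot if it is nonzero and the sure box otherwise. So $\mathrm{OPT}\ge2-1/n$ in each of these orders. It suffices to show that a blind algorithm earns at most $1+6/\sqrt n$ on average over the order. By conditioning on its internal randomness, we may assume it is deterministic.

**Only the sure box can lift the reward above 1.** Let $u$ be the probability of stopping before $T$. The boxes before $T$ contribute at most $u$. The jackpot has mean $1$ and is independent of whether it is reached, so it contributes at most $1-u$. The average reward is therefore at most

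$$
1+\Pr[\text{stop at }T+1]\ \le\ 1+\frac1n+\Pr[\text{stop at }T+1\mid J=0]. \tag{2}
$$

**Replace the ending by fair bits.** Let $Y$ consist of the first $n$ actual values followed by $n+2$ fresh fair bits. Let $\sigma$ be the time at which the algorithm stops on input $Y$. (Let it reject on any history where it is undefined.)

The event $F=\{(Y_T,Y_{T+1})=(0,1)\}$ has probability $1/4$ and is independent of $(T,Y_1,\dots,Y_{T-1})$. So, given $F$, the tuple $(T,Y_1,\dots,Y_{T+1})$ has the same law as $T$ together with the first $T+1$ actual values, given $J=0$. Hence

$$
\Pr[\text{stop at }T+1\mid J=0]=\Pr[\sigma=T+1\mid F]\le4\Pr[\sigma=T+1]. \tag{3}
$$

**The sequence $Y$ does not reveal $T$.** Each of the first $n$ positions is equally likely to hold a dummy, a coin showing $0$, or a coin showing $1$. Let $Z\sim\mathrm{Bin}(n,2/3)$ count the zeros in these positions. Given $Y$, the time $\sigma$ is fixed, whereas $D\sim\mathrm{Bin}(Z,1/2)$.

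Every point probability of $\mathrm{Bin}(\ell,1/2)$ is at most $(\ell+1)^{-1/2}$. Indeed, for $\ell\in\{2k-1,2k\}$ the largest is $\prod_{i=1}^k\frac{2i-1}{2i}$, whose square is at most $\prod_{i=1}^k\frac{2i-1}{2i+1}=\frac1{2k+1}$. Therefore

$$
\Pr[\sigma=T+1]^2\le\Big(\mathbb E\frac1{\sqrt{Z+1}}\Big)^2\le\mathbb E\frac1{Z+1}
=\int_0^1\Big(\frac{1+2t}3\Big)^n dt\le\frac3{2n}.
$$

By (2) and (3), the average reward is at most $1+1/n+4\sqrt{3/(2n)}\le1+6/\sqrt n$. ∎

## 3. Proof of Theorem 2(a)

Let $X_1,\dots,X_N$ be the values in arrival order, and let $q_j=\Pr[X_j<\tau]$. Then $z=\prod_jq_j$, and we may assume $z>0$.

**Relax the benchmark.** Define

$$
W_j=\mathbf 1\{X_j\ge\tau\}\cdot\Pr[X_k\le X_j\text{ for all }k>j\mid X_j].
$$

Each $W_j\in[0,1]$ is a function of $X_j$ alone, so the $W_j$ are independent. An algorithm can win only if $M<\tau$, or if it accepts a value at least $\tau$ that no later value exceeds. Thus

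$$
\mathrm{OPT}\le z+V,\qquad\text{where } V=\sup_\sigma\mathbb E W_\sigma. \tag{4}
$$

Here $\sigma$ ranges over stopping rules, and never stopping pays $0$.

Put $v_{N+1}=0$ and $v_j=\mathbb E\max(W_j,v_{j+1})$. By backward induction, the supremum in (4) is attained by stopping at the first $j$ for which $E_j=\{W_j>v_{j+1}\}$ occurs. The event $E_j$ depends only on $X_j$ and implies $X_j\ge\tau$. Put $r_j=1-\Pr[E_j]\ge q_j$ and $r=\prod_jr_j$. This rule stops with probability $1-r$, so $V\le1-r$.

**Compare term by term.** When the threshold rule stops, all earlier values are below $\tau$. It therefore wins exactly when no later value is larger. Summing over the time of stopping gives

$$
\frac{\mathrm{ALG}}z=\sum_j\frac{\mathbb E W_j}{\prod_{k\ge j}q_k},
\qquad
\frac Vr=\sum_j\frac{\mathbb E[W_j\mathbf 1_{E_j}]}{\prod_{k\ge j}r_k}.
$$

On $\{X_j\ge\tau\}$ we have $W_j\ge\prod_{k>j}q_k$. Since $t-1\ge\ln t$, this gives the familiar odds bound (see [1, 2])

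$$
\frac{\mathrm{ALG}}z\ge\sum_j\frac{1-q_j}{q_j}\ge\ln\frac1z. \tag{5}
$$

Now apply the same estimate only on $\{X_j\ge\tau\}\setminus E_j$, an event of probability $r_j-q_j$. For the part on $E_j$, use $q_k\le r_k$. This gives the counterpart of the main estimate in [3]:

$$
\frac{\mathrm{ALG}}z\ge\frac Vr+\sum_j\frac{r_j-q_j}{q_j}\ge\frac Vr+\ln r+\ln\frac1z. \tag{6}
$$

**Check two endpoints.** We claim that

$$
\frac{\mathrm{ALG}}z\ge\ln\frac1z+c\Big(V-\frac1e\Big). \tag{7}
$$

If $V\le1/e$, this follows from (5). Otherwise $1/e<V\le1-r$, and in particular $r<a$. Consider the affine function
$$v\mapsto v/r+\ln r-c(v-1/e).$$
At $v=1/e$ it equals $h(er)\ge0$. At $v=1-r$ it equals $h(r)-c(a-r)$, which is nonnegative by (1). So it is nonnegative at $V$, and (6) gives (7).

Since $z\le\lambda$, (1) gives $\ln(1/z)\ge c(z+1/e)$. Combining this with (7) and (4),

$$
\mathrm{ALG}\ge cz(z+V)\ge cz\cdot\mathrm{OPT}.
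$$

Finally, let $\tau$ be a $\lambda$-quantile of $M$, so that $\Pr[M<\tau]\le\lambda\le\Pr[M\le\tau]$. This choice does not depend on the order. If every atom of $M$ has mass at most $\eta$, then $\lambda-\eta\le z\le\lambda$, and $cz\ge\Gamma-c\eta$. ∎

## 4. Proof of Theorem 2(b)

Let $s=1+\Gamma-\ln(1/\lambda)\approx0.155$. We need the following inequalities, which the appendix verifies:

$$
\tfrac12<\Gamma<e\lambda,\qquad 0<s<h(r_*). \tag{8}
$$

The function $\varphi(z)=z\ln(1/z)-\Gamma(z+1/e)$ is concave, with $\varphi(\lambda)=0$ and $\varphi'(\lambda)=-s$. Hence

$$
\varphi(z)\le s(\lambda-z)\qquad\text{for all }z>0. \tag{9}
$$

Since $\mathrm{ALG}\le\mathrm{OPT}$, we may assume $m$ is large. All implied constants are absolute.

**The instance.** Let $n=m^2$. For $i=1,\dots,n$, box $i$ is *live* with probability $1-e^{-1/m}$. Its value is $i$ if it is live and $0$ otherwise. Add dummies of value $0$ until there are $n2^n$ boxes in all. Every atom of $M$ has mass at most $\max(1-e^{-1/m},e^{-m})\le1/m$.

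A set $S\subseteq[n]$ contains no live box with probability $q(S)=e^{-|S|/m}$. It contains exactly one with probability

$$
|S|\,(e^{1/m}-1)\,q(S)=q(S)\ln\frac1{q(S)}+O(1/m)\le\frac1e+O(1/m). \tag{10}
$$

**Pigeonhole.** Fix a deterministic blind algorithm. For each time $t$, let $A_t$ be the set of $i\in[n]$ such that, on seeing $t-1$ zeros followed by $i$, the algorithm stops at time $t$. There are $n2^n$ times and only $2^n$ sets, so some $n$ times share the same set $A$.

Put the numbered boxes at these times and the dummies elsewhere. Then, *however we order the numbered boxes, the algorithm accepts the first live box if and only if that box belongs to $A$.*

**The order.** Choose an ordered block $B$ as follows.

- *Case 1: $q(A)\le\lambda$.* Let $B$ be the $\lceil m\ln(1/r_*)\rceil$ largest elements of $[n]$, in decreasing order.
- *Case 2: $q(A)>\lambda$.* Let $B$ be the $\min(m,|A|)$ largest elements of $A$, in increasing order.

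Present $L=A\setminus B$ in increasing order, then $B$, then $R=[n]\setminus(A\cup B)$ in decreasing order. Put
$$x=q(L),\qquad y=q(B),\qquad z=xy=q(A\cup B).$$

Let $G$ be the probability that $B$ contains a live box and the first such box has value $M$. Every element of $L$ is smaller than every element of $B$, so this event is independent of the boxes in $L$.

An algorithm that knows the order can skip $L$ and accept the next live box. It wins on the event defining $G$. It also wins if $L\cup B$ has no live box and $R$ has one. Thus

$$
\mathrm{OPT}\ge G+z-e^{-m}. \tag{11}
$$

For the blind algorithm, consider the first live box, which exists with probability $1-e^{-m}$.

- If it lies in $L$, it is accepted. It wins only if it is the sole live box of $L\cup B$. By (10), this contributes at most $z\ln(1/x)+O(1/m)$.
- If it lies in $B$, the algorithm wins only if this box has value $M$. Indeed, in Case 1 the box always has value $M$, and in Case 2 it is accepted. This contributes at most $xG$.
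- If it lies in $R$, it is the unique maximum and is not accepted. The algorithm loses.

Together with (11), this gives $\mathrm{ALG}-\Gamma\cdot\mathrm{OPT}\le\Delta+O(1/m)$, where

$$
\Delta=z\ln\frac1x+(x-\Gamma)G-\Gamma z.
$$

We show that $\Delta\le O(1/m)$ in both cases.

**Case 1.** Here $z\le\lambda$, $G=1-y$ and $y=r_*+O(1/m)$. By (1), $\Gamma\cdot(a-r_*)=\lambda h(r_*)$. Substituting $x=z/y$ and then using (9),

$$
\begin{aligned}
\Delta&=\varphi(z)+z\,h(y)-\Gamma\cdot(a-y)\\
&=\varphi(z)-h(r_*)(\lambda-z)+O(1/m)\\
&\le\big(s-h(r_*)\big)(\lambda-z)+O(1/m).
\end{aligned}
$$

The main term is nonpositive by (8).

**Case 2.** Here $z=q(A)>\lambda$. Since $B$ is increasing, the event defining $G$ requires exactly one live box in $B$. So $G\le1/e+O(1/m)$ by (10).

If $|A|\ge m$, then $y=1/e$, and $x=ez>\Gamma$ by (8). Hence
$$\Delta\le z\ln\frac1{ez}+\frac{ez-\Gamma}e-\Gamma z+O(1/m)=\varphi(z)+O(1/m),$$
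and $\varphi(z)<0$ by (8) and (9).

If $|A|<m$, then $x=1$ and $z>1/e$. Hence $\Delta\le(1-2\Gamma)/e+O(1/m)$, and the main term is negative by (8).

Finally, (11) shows that OPT is bounded away from zero, because $G=1-r_*+O(1/m)$ in Case 1 and $z>\lambda$ in Case 2. Dividing by OPT gives $\mathrm{ALG}/\mathrm{OPT}\le\Gamma+O(1/m)$. ∎

## Appendix: the constants

**Verification of (8).** On $(0,a)$, the derivative of $h(r)/(a-r)$ has the sign of
$$g(r)=h(r)+h'(r)(a-r),\qquad\text{where }h'(r)=-(1-r)/r^2.$$
We have $g'(r)=h''(r)(a-r)>0$, while $g(0.47)\approx-0.016$ and $g(0.48)\approx0.006$. So the minimizer $r_*$ is unique and lies in $(0.47,0.48)$. Since $g(r_*)=0$,
$$c=(1-r_*)/r_*^2\in(2.25,\,2.40),\qquad h(r_*)>h(0.48)>0.34.$$

The function $\ln(1/t)/(t+1/e)$ decreases from $\infty$ to $0$ on $(0,1)$. It is about $2.458$ at $t=0.23$ and about $2.244$ at $t=0.25$. So $\lambda$ is well defined and lies in $(0.23,0.25)$. It follows that
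$$0.51<\Gamma<0.60,\qquad 1.38<\ln(1/\lambda)<1.47,\qquad 0.04<s<0.22.$$
Also $\Gamma=c\lambda<e\lambda$. This proves (8).

**Agreement with [3].** There, $\lambda\in(0,1)$ is defined by
$$
\min_{\rho\ge\lambda}\frac{\lambda\ln(1/\rho)+\rho-\lambda}{\lambda+1-\lambda/\rho}=\lambda\kappa,
\qquad\text{where }\kappa=\frac{\ln(1/\lambda)}{\lambda+1/e},
$$
and the optimal gap is $\lambda\kappa$. Substitute $r=\lambda/\rho\in(0,1]$. The fraction being minimized, minus $\lambda\kappa$, becomes
$$
\frac{\lambda\,[\,h(r)-\kappa(a-r)\,]}{\lambda+1-r}.
$$
This is positive for $r\ge a$, so its minimum over $(0,1]$ is zero exactly when $\kappa=c$. That is the definition of $\lambda$ in (1), and it gives $\lambda\kappa=\Gamma$.

## References

[1] F. T. Bruss. Sum the odds to one and stop. *Annals of Probability* 28(3):1384–1391, 2000.

[2] H. Esfandiari, M. Hajiaghayi, B. Lucier and M. Mitzenmacher. Prophets, secretaries, and maximizing the probability of choosing the best. *AISTATS 2020*, 3717–3727. arXiv:1910.03798.

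[3] T. Ezra, M. Feldman and Z. G. Tang. Choosing behind the veil: tight bounds for identity-blind online algorithms. *EC 2024*. arXiv:2402.17160.

[4] T. Ezra and A. Kantor. Identity-truthful online decision-making. arXiv:2607.19964, 2026.

[5] E. Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. *Annals of Probability* 12(4):1213–1216, 1984.
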